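\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm_intro}{Theorem}
\newtheorem{cor_intro}[thm_intro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\isv}[1]{\|#1\|_{\mathcal I}}
\newcommand{\R}{\mathbb R}
\newcommand{\matH}{\mathbb H}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calM}{\mathcal M}
\newcommand{\Mt}{\widetilde M}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[A sharp bound for the ideal simplicial volume]{A sharp bound for the ideal simplicial volume of hyperbolic manifolds with geodesic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
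Let $M$ be a finite-volume hyperbolic $3$-manifold with non-empty compact geodesic boundary, and let $\Delta_M$ be the regular truncated tetrahedron with the same ratio of boundary area to volume. We prove that the ideal simplicial volume of $M$ is at least $\vol(M)/\vol(\Delta_M)$, with equality if and only if $M$ is tiled by copies of $\Delta_M$. This strengthens the lower bounds of Frigerio and Moraschini, and it needs no assumption on the genus, the number of boundary components or the return paths of $M$.

For compact manifolds with non-empty geodesic boundary in any dimension $n\geq 3$, we show that the ideal simplicial volume is strictly smaller than $\vol(M)/v_n$, and that it is asymptotic to this number when the ratio of boundary area to volume tends to zero.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Gromov and Thurston \cite{Gro,Thu}, the simplicial volume of a closed hyperbolic $n$-manifold is $\|M\|=\vol(M)/v_n$. Here $v_n$ is the volume of the regular ideal simplex, which is the largest volume of a geodesic simplex in $\matH^n$ \cite{HM}. If $n\geq3$ and $M$ has non-empty geodesic boundary, the formula fails, and $\|M\|>\vol(M)/v_n$ \cite{Jun,Kue}.

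Frigerio and Moraschini \cite{FM} introduced a variant of $\|M\|$ that is adapted to ideal triangulations. Collapse each boundary component of a compact manifold $M$ to a point, and call a singular simplex in the quotient \emph{admissible} if the preimage of these points is a union of faces. Admissible simplices, modulo those supported in the collapsed points, form the \emph{marked chain complex}, which computes $H_*(M,\partial M;\R)$. The \emph{ideal simplicial volume} $\isv M$ is the $\ell^1$-seminorm of the fundamental class in this complex. It is bounded above by $\|M\|$ and by the number of top-dimensional simplices in any ideal triangulation \cite[Theorems 1 and 3]{FM}.

For a compact hyperbolic $3$-manifold with geodesic boundary, they proved that
\begin{equation}\label{old}
\isv M\geq \vol(M)/V_{\ell(M)}\, ,
\end{equation}
where $\ell(M)$ is the length of the shortest return path, and $V_\ell$ is the supremum of the volumes of truncated tetrahedra whose internal edges have length at least $\ell$ \cite[Theorem 7]{FM}. They computed $V_\ell$ for $\cosh\ell\leq(3+\sqrt3)/4$ in \cite{FM2}. From this they deduced that $\isv M\geq g$ when $\partial M$ is connected of genus $g$, with equality exactly for the manifolds that have an ideal triangulation with $g$ tetrahedra \cite[Theorem 9]{FM}. This class of manifolds, studied in \cite{FMP}, is denoted by $\calM_g$.

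In this paper we replace \eqref{old} by a stronger inequality that involves only the volume and the Euler characteristic, and we determine all its equality cases. All manifolds are connected and oriented. If $M$ has cusps, then $\partial M$ denotes its geodesic boundary, while $\isv M$ and ideal triangulations refer to its natural compactification.

\subsection*{The sharp bound in dimension three}
Let $\Delta_\ell$ be the regular truncated tetrahedron with internal edges of length $\ell$, and let $A(\ell)$ be the total area of its truncation triangles. The ratio $A(\ell)/\vol(\Delta_\ell)$ decreases strictly to $0$ as $\ell$ increases. Miyamoto \cite[Section 4]{Miy} proved that a finite-volume hyperbolic $3$-manifold with non-empty compact geodesic boundary satisfies
\begin{equation}\label{miyamoto}
\frac{\area(\partial M)}{\vol(M)}\leq \frac{A(\ell(M))}{\vol(\Delta_{\ell(M)})}\, .
\end{equation}
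Hence there is a unique regular truncated tetrahedron $\Delta_M$ with the same ratio of boundary area to volume as $M$. Since $\area(\partial M)=4\pi|\chi(M)|$, it depends only on $\vol(M)/\chi(M)$.

\begin{thm_intro}\label{main}
Let $M$ be a finite-volume hyperbolic $3$-manifold with non-empty compact geodesic boundary. Then
$$
\isv M\geq\frac{\vol(M)}{\vol(\Delta_M)}\, .
$$
Moreover, the following are equivalent:
\begin{enumerate}
\item equality holds;
\item $M$ is obtained by gluing copies of $\Delta_M$ along their hexagonal faces;
\item $M$ has an ideal triangulation whose edges all have the same valence $k\geq7$.
\end{enumerate}
\end{thm_intro}

By \eqref{miyamoto} we have $\vol(\Delta_M)\leq\vol(\Delta_{\ell(M)})\leq V_{\ell(M)}$. So Theorem~\ref{main} implies \eqref{old}, and it implies even the version of \eqref{old} with $\vol(\Delta_{\ell(M)})$ in the denominator. Its proof does not use \cite{FM2}. Equality is attained for every $k\geq7$, by torsion-free orientation-preserving subgroups of finite index in the Coxeter group $[3,3,k]$. For $k\geq12$, the value of $\isv M$ in these cases also follows from \cite{FM,FM2}.

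We obtain the inequality by choosing the best member of a family of linear ones. Set
$$
m(\ell)=\vol(\Delta_\ell)-\frac\ell4\,A(\ell)\, .
$$
As $\ell$ goes from $0$ to $\infty$, this function decreases from the volume $v_8$ of the regular ideal octahedron to $v_3$.

\begin{thm_intro}\label{linear}
Let $M$ be as in Theorem~\ref{main}. For every $\ell>0$,
$$
\vol(M)\leq m(\ell)\,\isv M+\pi\ell\,|\chi(M)|\, .
$$
\end{thm_intro}

\subsection*{Genus and ideal triangulations}
Let $\ell_g$ be the edge length of the regular truncated tetrahedron with dihedral angles $\pi/(3g)$.

\begin{cor_intro}\label{genus}
Let $M$ be as in Theorem~\ref{main}, with $\chi(M)=1-g$. Then
$$
\isv M\geq g+\frac{\vol(M)-g\vol(\Delta_{\ell_g})}{m(\ell_g)}\, .
$$
\end{cor_intro}

If $M$ is compact and $\partial M$ is connected, the numerator is non-negative and vanishes exactly on $\calM_g$ \cite{Miy,FMP}. We thus recover \cite[Theorem 9]{FM}, together with a bound for $\isv M-g$. The argument of \cite{FM} gives such a bound with the larger denominator $\vol(\Delta_{\ell_g})$.

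\begin{cor_intro}\label{triang}
Let $M$ be as in Theorem~\ref{main}, and suppose that it has an ideal triangulation with $t$ tetrahedra and $e$ edges. Then $\vol(M)$ is at most $t$ times the volume of the regular truncated tetrahedron with dihedral angles $\pi e/(3t)$.
\end{cor_intro}

For geometric triangulations this follows from the concavity of the volume in the dihedral angles. Triangulations with all valences at least seven are geometric, but this can already fail when valence six is allowed \cite{FLW}. Corollary~\ref{triang} applies to every triangulation.

\subsection*{Manifolds of arbitrary dimension}
In every dimension, the Gromov--Thurston value is a strict upper bound for $\isv M$, and it is asymptotically exact.

\begin{thm_intro}\label{alldim}
For every $n\geq3$ there is a constant $C_n$ such that every compact hyperbolic $n$-manifold with non-empty geodesic boundary satisfies
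$$
\left(1-C_n\Big(\frac{\vol(\partial M)}{\vol(M)}\Big)^{\frac2{n+1}}\right)\frac{\vol(M)}{v_n}\ \leq\ \isv M\ <\ \frac{\vol(M)}{v_n}\, .
$$
In particular, $\isv M<\|M\|$ for all such manifolds.
\end{thm_intro}

Frigerio and Pagliantini \cite{FPa} showed that $\vol(\partial M)/\vol(M)$ can be arbitrarily small, and that $v_n\|M\|/\vol(M)$ tends to $1$ when this ratio tends to $0$. Hence the constant in our upper bound is optimal, and $\isv M/\|M\|\to1$ in the same limit. In dimension three the error term is much smaller.

\begin{cor_intro}\label{log}
Every compact hyperbolic $3$-manifold with non-empty geodesic boundary satisfies
$$
0<\vol(M)-v_3\isv M\leq\pi|\chi(M)|\left(\log\frac{\vol(M)}{|\chi(M)|}+\frac43\right).
$$
\end{cor_intro}

We do not claim that the error terms in Theorem~\ref{alldim} and Corollary~\ref{log} are optimal, and we have no analogue of Theorem~\ref{main} for $n\geq4$.

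\subsection*{Plan of the paper}
As in \cite{FM}, our lower bounds come from a volume cocycle. The difference is that we count only the volume at distance at least $R$ from the boundary. This is set up in Section~\ref{cocycles}. The main work is to bound the part of an arbitrary truncated tetrahedron that lies outside the $R$-neighbourhoods of its truncation planes. These neighbourhoods may overlap, and they may cross the opposite faces. We treat orthoschemes in Section~\ref{ortho} and tetrahedra in Section~\ref{tetra}, using the subdivision that Milnor \cite{Mil} used for ideal tetrahedra. Section~\ref{three} contains the proofs of Theorems~\ref{main} and~\ref{linear} and of Corollaries~\ref{genus} and~\ref{triang}. Section~\ref{higher} contains those of Theorem~\ref{alldim} and Corollary~\ref{log}.

\section{Volume cocycles}\label{cocycles}

\subsection{Truncated simplices and their cores}
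We use the hyperboloid model $\matH^n\subset\R^{n,1}$ and write $s_y(x)=-\langle x,y\rangle$. Note that
\begin{equation}\label{one}
x=\sum t_iy_i\in\matH^n\quad\Longrightarrow\quad\sum t_i\,s_{y_i}(x)=1\, .
\end{equation}
A \emph{pole} is a unit spacelike vector $u$. It defines a hyperplane $\Pi_u=\matH^n\cap u^\perp$ and a half-space $H_u=\{s_u\leq0\}$. Every point of $\matH^n$ can be written uniquely as $x=\cosh z\,p-\sinh z\,u$ with $p\in\Pi_u$. Then $s_u(x)=\sinh z$, and the volume element is $\cosh^{n-1}z\,dz\,dp$.

Let $u_0,\dots,u_n$ be linearly independent poles whose half-spaces are at pairwise distances $\ell_{ij}>0$, so that $\langle u_i,u_j\rangle=-\cosh\ell_{ij}$. Write $\cone(\cdot)$ for the set of non-negative linear combinations. For $R\geq0$ we set
$$
\Delta^R=\{x\in\matH^n\cap\cone(u_0,\dots,u_n)\ |\ s_{u_i}(x)\geq\sinh R\text{ for all }i\}\, .
$$
Then $\Delta=\Delta^0$ is a compact \emph{truncated simplex} with internal edge lengths $\ell_{ij}$. We call $\Delta^R$ its \emph{$R$-core}.

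\subsection{Cocycles and fundamental cycles}
Let $M=\Gamma\backslash\Mt$ be a finite-volume hyperbolic $n$-manifold with non-empty compact geodesic boundary, with $\Mt\subset\matH^n$. Let $\calB$ consist of the poles of the half-spaces complementary to $\Mt$, together with a $\Gamma$-equivariant choice of a future-pointing null vector for each parabolic fixed point. The set $Y=\matH^n\cup\calB$ lies in the open half-space $\{s_o>0\}$ for any $o\in\inte(\Mt)$.

For a bounded Borel function $\phi$ on $M$ and $y_0,\dots,y_n\in Y$, define
$$
\omega_\phi(y_0,\dots,y_n)=\sgn\det(y_0,\dots,y_n)\int_{\Mt\cap\cone(y_0,\dots,y_n)}\phi\, ,
$$
with the determinant normalized according to the orientation of $M$. The inequalities $s_{y_i}\geq0$ cut out from the cone a polytope in $\overline{\matH^n}$ with a bounded number of vertices, so $\omega_\phi$ is bounded. It is alternating and $\Gamma$-invariant. It is also a cocycle, because the signed indicator functions of affine simplices satisfy the cocycle identity almost everywhere.

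Fix an equivariant Borel map $r\colon Y\to\calB$ that is the identity on $\calB$, sends $H_u$ to $u$ for every pole $u\in\calB$, and takes finitely many values on each compact subset of $\matH^n$. To obtain one, let $r$ be constant on a locally finite Borel fundamental domain in $\inte(\Mt)$. The prism formula gives
\begin{equation}\label{prism}
\begin{gathered}
\omega_\phi\circ r-\omega_\phi=\delta\Theta_\phi\, ,\\
\Theta_\phi(y_0,\dots,y_{n-1})=\sum_i(-1)^i\omega_\phi(y_0,\dots,y_i,ry_i,\dots,ry_{n-1})\, .
\end{gathered}
\end{equation}

Let $\calC_*$ be the complex of real alternating chains on $\calB$ modulo $\Gamma$, with the $\ell^1$-norm. In positive degree it has a basis indexed by the orbits of simplices with distinct vertices, as such simplices have trivial stabilizers.

\begin{lemma}\label{dictionary}
\begin{enumerate}
\item Every ideal fundamental cycle $z$ of $M$ determines a cycle $\bar z\in\calC_n$ with $\|\bar z\|_1\leq\|z\|_1$ and $\omega_\phi(\bar z)=\int_M\phi$ for every $\phi$.
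\item If $M$ is compact, every cycle $\zeta\in\calC_n$ satisfies $|\omega_1(\zeta)|\,\isv M\leq\vol(M)\,\|\zeta\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \cite[Lemma 3.3]{FM}, an admissible simplex has a lift, unique up to $\Gamma$, whose vertices lie in $\inte(\Mt)\cup\calB$. Evaluating on these vertices turns $\omega_\phi$ and $\omega_\phi\circ r$ into marked cocycles, which are cohomologous by \eqref{prism}.

Kojima's canonical decomposition cuts $M$ into finitely many convex polytopes with vertices in $\calB$ (see \cite{Koj}, and \cite{FPe} for $3$-manifolds with cusps). Subdivide it barycentrically, placing the new vertices in $\inte(M)$. This gives an ideal fundamental cycle on which $\omega_\phi$ takes the value $\int_M\phi$. Hence $\omega_\phi\circ r$ takes this value on $z$, and we define $\bar z$ by applying $r$ to the vertices of the lifted simplices of $z$.

(2) Let $y$ be a non-zero element of $\cone(\calB)$. If $s_u(y)\geq0$ for all $u\in\calB$, then $y$ is a positive multiple of a point of $\Mt$. Otherwise $s_u(y)<0$ for exactly one $u$. In that case $y$ is a positive multiple of $(1-t)p+tu$ with $p\in\Pi_u$ and $0<t\leq1$, because every other element of $\calB$ projects on $u^\perp$ to a future-pointing timelike vector.

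It follows that an affine simplex with vertices in $\calB$ defines an admissible simplex in the space obtained by coning off the components of $\partial M$. This space is the quotient used to define $\isv M$. Alternating over the orderings of the vertices, we turn $\zeta$ into a marked cycle of norm at most $\|\zeta\|_1$. By evaluating $\omega_1$ we see that it represents $\omega_1(\zeta)/\vol(M)$ times the fundamental class.
\end{proof}

\subsection{Removing a collar}
For $R>0$, let $\phi_R$ be the indicator function of the set of points of $M$ at distance at least $R$ from $\partial M$. The normal exponential map sends $\partial M\times[0,R)$ onto the complement of this set, so
\begin{equation}\label{collar}
\int_M\phi_R\geq\vol(M)-\vol(\partial M)\int_0^R\cosh^{n-1}z\,dz\, .
\end{equation}

\begin{prop}\label{collarprop}
Suppose that $\vol(\Delta^R)\leq C$ for all truncated $n$-simplices $\Delta$. Then $|\omega_{\phi_R}|\leq C$ on $\calB^{n+1}$, and
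$$
\vol(M)-\vol(\partial M)\int_0^R\cosh^{n-1}z\,dz\leq C\,\isv M\, .
$$
\end{prop}

\begin{proof}
If linearly independent poles of $\calB$ span $\Delta$, then $\phi_R$ vanishes on $\Delta\setminus\Delta^R$, which gives the bound. If some vertices are null, replace each null vertex $y$ by the pole proportional to $y-\varepsilon o$, where $o\in\matH^n$ is fixed. As $\varepsilon\to0$, the new half-spaces recede to infinity and the edges ending on them become infinitely long. The bound then follows from Fatou's lemma. Now apply Lemma~\ref{dictionary}(1) and \eqref{collar}.
\end{proof}

\section{Cores of truncated orthoschemes}\label{ortho}

In this section and the next one, $n=3$ and $R>0$ is fixed. We put
$$
\sigma=\sinh R\, ,\quad\kappa=\cosh R\, ,\quad T=\tanh R\, ,\quad\ell=2R+\sinh2R\, .
$$
Thus $\int_0^R\cosh^2z\,dz=\ell/4$ and $\ell>2R$.

\subsection{Truncated tetrahedra}
We need the following known facts. Truncated tetrahedra are parametrized, up to isometry, by their six dihedral angles $\theta_{ij}>0$, subject only to the condition that the three angles at each vertex have sum less than $\pi$ \cite{BB,FPe}. The volume is a strictly concave function of these angles, and it satisfies the Schl\"afli formula $d\vol=-\frac12\sum\ell_{ij}\,d\theta_{ij}$ \cite{Sch}.

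The dihedral angle $\theta=\theta(\ell)\in(0,\pi/3)$ of $\Delta_\ell$ is given by
\begin{equation}\label{regular}
\cosh\ell=\frac{\cos\theta}{2\cos\theta-1}\, ,
\end{equation}
and $A(\ell)=4\pi-12\theta$. The Schl\"afli formula gives $\frac d{d\ell}\vol(\Delta_\ell)=\frac\ell4A'(\ell)<0$. Hence $m'(\ell)=-(\pi-3\theta)$, and $m$ decreases from $v_8$ to $v_3$. The derivative of $A(\ell)/\vol(\Delta_\ell)$ is $A'(\ell)\,m(\ell)/\vol(\Delta_\ell)^2<0$, as stated in the introduction.

\subsection{Orthoschemes}

\begin{defn}
An \emph{orthoscheme} $O$ is given by unit spacelike vectors $u_0,u_1,e_0,e_1$ such that
$$
\langle e_0,e_1\rangle=\langle e_0,u_1\rangle=\langle e_1,u_0\rangle=0\, ,\qquad c:=-\langle u_0,u_1\rangle>1\, ,
$$
and such that, setting $\eta_i=\langle u_i,e_i\rangle$ and $w_i=u_i-\eta_ie_i$, the following hold: $\eta_0>0$, $\eta_1>1$, the timelike vector $w_1$ points to the future, and $w_0,w_1$ are linearly independent. We say that $O$ is \emph{proper} if $\eta_0>1$. We set $K=\cone(u_0,w_0,w_1,u_1)$ and
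$$
O^R=\{x\in K\cap\matH^3\ |\ s_{u_0}(x)\geq\sigma,\ s_{u_1}(x)\geq\sigma\}\, ,\qquad f(O)=\vol(O^R)\, .
$$
\end{defn}

On $K$ we have $s_{w_i}\geq s_{u_i}$, so $O^R$ is compact by \eqref{one}. Let $F_i\subset e_i^\perp$ be the face of $K$ opposite to $u_i$, and let $G_i=\cone(u_0,u_1,w_i)$. Then
$$
F_0\perp F_1\, ,\qquad G_0\perp F_0\, ,\qquad G_1\perp F_1\, .
$$
Write $\Pi_i=\Pi_{u_i}$ and $c=\cosh b$. When $\eta_i>1$, write $\eta_i=\cosh a_i$. Then $b$ is the distance between $\Pi_0$ and $\Pi_1$, and $a_i$ is the distance between $\Pi_i$ and the plane of $F_i$.

Suppose that $O$ is proper. Let $\alpha_i$ be its dihedral angle along $u_iw_i$, and let $\beta$ be the one along $u_0u_1$. Reflecting $O$ in $F_0$ and $F_1$ produces a truncated tetrahedron with angles $2\alpha_0$ and $2\alpha_1$ at two opposite edges and $\beta$ at the other four. So proper orthoschemes are parametrized by the convex set
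$$
\{\alpha_0,\alpha_1,\beta>0\ |\ \alpha_0+\beta<\pi/2,\ \alpha_1+\beta<\pi/2\}\, .
$$
The two truncation triangles of $O$ have total area $\pi-\alpha_0-\alpha_1-2\beta$. With $\vol(O)$ denoting the volume of the truncated orthoscheme, the function
$$
\Phi(O)=\vol(O)-\frac\ell4\,(\pi-\alpha_0-\alpha_1-2\beta)
$$
is strictly concave in the angles, and
\begin{equation}\label{dPhi}
2\,d\Phi=\Big(\frac\ell2-a_0\Big)d\alpha_0+\Big(\frac\ell2-a_1\Big)d\alpha_1+(\ell-b)\,d\beta\, .
\end{equation}

Inverting the Gram matrix of the faces gives
\begin{equation}\label{cosh}
\cosh^2a_i=\frac{\cos^2\beta-\sin^2\alpha_0\sin^2\alpha_1}{\cos^2\beta-\sin^2\alpha_i}\, ,\qquad
\cosh^2b=\frac{\cos^2\alpha_0\cos^2\alpha_1\cos^2\beta}{\prod_i(\cos^2\beta-\sin^2\alpha_i)}\, .
\end{equation}
Equivalently,
\begin{equation}\label{tanh}
\tanh a_i=\frac{\tan\alpha_i}\lambda\, ,\quad\tanh b=\lambda\tan\beta\, ,\quad
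\lambda^2=\frac{\cos^2\beta-\sin^2\alpha_0\sin^2\alpha_1}{\cos^2\alpha_0\cos^2\alpha_1}\, .
\end{equation}
In particular, the smaller of the angles $\alpha_i$ has the shorter edge, and $b$ increases with each $\alpha_i$. Differentiating \eqref{tanh}, we also get
\begin{equation}\label{db}
\frac{\partial b}{\partial\beta}=\sinh b\cosh b\cot\beta\,\big(1-\tanh^2b\,\tanh^2a_0\,\tanh^2a_1\big)\, .
\end{equation}

Call $O$ \emph{separated} if it is proper and $a_0\geq R$, $a_1\geq R$, $b\geq2R$. In this case the complement of $O^R$ in the truncated orthoscheme consists of two prisms of height $R$ with disjoint interiors, so $f(O)=\Phi(O)$. The goal of this section is the following result.

\begin{prop}\label{separate}
For every orthoscheme $O$ there is a separated orthoscheme $\widehat O$ such that:
\begin{enumerate}
\item $f(O)\leq f(\widehat O)=\Phi(\widehat O)$;
\item if $O$ is proper, then $\alpha_0(\widehat O)\geq\alpha_0(O)$;
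\item either $\widehat O=O$, or $\widehat O$ satisfies one of the equalities $a_0=R$, $a_1=R$, $b=2R$.
\end{enumerate}
\end{prop}

\subsection{Three deformations}
We deform $O$ by moving one face $F$ of $K$ and keeping the planes of the other three fixed. Let $\nu$ be the inward unit normal of $F$, let $Q$ be the generator of $K$ opposite to $F$, and set $\eta=\langle Q,\nu\rangle>0$. We prescribe $\dot\nu=P$ for some $P\in F$. This preserves the angle between $F$ and any other face containing $P$, and it increases the remaining angles along $F$. We use the following three choices.

\begin{enumerate}
\item[(a)] $O$ is proper, $F=G_0$, $Q=w_1$ and $P=w_0$. This increases $\beta$ and fixes $\alpha_0$ and $\alpha_1$.

\item[(b)] $O$ is not proper, $F=G_0$, $Q=w_1$ and $P=w_0+c^{-1}(1-\eta_0^2)u_1$. Here $\langle P,u_0\rangle=0$, so $u_0$ and $\eta_0$ are fixed, while $u_1$ slides towards $w_1$. Thus $a_1$ increases. Since $c$ is proportional to $\sinh a_1$ along this deformation, $b$ increases without bound.

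\item[(c)] $F=F_1$, $Q=u_1$ and $P=w_1$. Here $u_1$ is fixed, and up to reparametrization $u_0$ moves as
$$
u_0(t)=\frac{u_0+tu_1}{\sqrt{1-2ct+t^2}}\, ,\qquad0\leq t<e^{-b}\, .
$$
Both $\eta_0$ and $b$ increase without bound. The new $w_1$ is a positive multiple of the projection of $u_0(t)$ on the span of $u_1$ and $w_1$, and it remains timelike. If $O$ is proper, this deformation increases $\alpha_0$ and fixes $\alpha_1$ and $\beta$.
\end{enumerate}

In each case $P$ is future-pointing and timelike or null, and $s_{u_i}(P)\geq0$ for $i=0,1$.

\begin{lemma}\label{variation}
We have $\dot f\geq0$ along {\rm(a)} and {\rm(b)} when $b<2R$ and $\eta_0\leq\kappa$. We have $\dot f\geq0$ along {\rm(c)} when $b\geq2R$ and $\eta_0<\kappa$.
\end{lemma}

\begin{proof}
For $i=0,1$, let $E_i$ be the set of points $p\in\Pi_i$ such that $\kappa p-\sigma u_i\in O^R$. These are the points that lie on the inner side of the three faces through $u_i$ and satisfy
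\begin{equation}\label{Ei}
s_{w_i}(p)\geq T\eta_i^2\, ,\qquad s_{u_{1-i}}(p)\geq T(1+c)\, .
\end{equation}
If $u_i\in F$, let $I_i$ be the part of $E_i$ that lies in the plane of $F$.

\smallskip
\emph{Step 1: the first variation.} The set $O^R$ is bounded by pieces of six distinct surfaces, so $\dot f$ is the integral of the outward normal velocity over its boundary. The face $F$ moves inwards with velocity $s_P$. A pole outside $F$ does not move. A pole $u_i\in F$ moves along the edge $u_iQ$, and differentiating $\langle u_i,\nu\rangle=0$ gives
$$
\dot u_i=\frac{s_{u_i}(P)}\eta\,\big(Q-\langle Q,u_i\rangle u_i\big)\, .
$$
On the surface $\{s_{u_i}=\sigma\}$, the gradient of $s_{u_i}$ has length $\kappa$ and the area element is $\kappa^2dp$. Therefore
\begin{equation}\label{first}
\dot f=-\int_{F\cap O^R}s_P+\kappa^2\sum_{u_i\in F}\frac{s_{u_i}(P)}\eta\int_{E_i}s_Q\, .
\end{equation}

On a hyperbolic plane, the Laplacian of $s_P$ is $2s_P$. So the first integral is half the outward flux of $\nabla s_P$ through the boundary of $F\cap O^R$. We examine the pieces of this boundary.

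Every edge of $F$ that meets $O^R$ contains $P$. Indeed, the edge $u_0u_1$ misses $O^R$ when $b<2R$, and the edge $u_0w_0$ misses $O^R$ when $\eta_0<\kappa$. So the straight sides carry no flux. In case (c) there may be arcs on which $s_{u_1}=\sigma$. As $s_{u_1}=s_P$ on $F_1$, their flux is negative. Finally, for $u_i\in F$, the arcs over $I_i$ have outward conormal $\kappa u_i-\sigma p$ and length element $\kappa\,dp$. Their flux is $\kappa^2\int_{I_i}(s_{u_i}(P)-Ts_P)$.

We conclude that $2\dot f/\kappa^2\geq\sum_{u_i\in F}D_i$, where
$$
D_i=s_{u_i}(P)\left(\frac2\eta\int_{E_i}s_Q-\int_{I_i}1\right)+T\int_{I_i}s_P\, .
$$
We will show that each $D_i$ is non-negative.

\smallskip
\emph{Step 2: the term $D_0$ in cases {\rm(a)} and {\rm(b)}.} Since $s_Q>0$, it suffices to check that $s_{u_0}(P)\leq Ts_P$ on $\Pi_0$. In case (b), $s_{u_0}(P)=0$. In case (a), $P$ is a multiple of a point at distance $a_0\leq R$ from $\Pi_0$, so $s_{u_0}(P)\leq\tanh a_0\cdot s_P$ on $\Pi_0$.

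\smallskip
\emph{Step 3: an estimate in a right triangle.} It remains to treat $D_1$ in cases (a) and (b), and $D_0$ in case (c). Put $(i,W,U)=(1,w_0,u_0)$ in the first situation and $(i,W,U)=(0,w_1,w_0)$ in the second. Denote orthogonal projection on $u_i^\perp$ by a prime.

The vectors $Q'$ and $W'$ are positive multiples of points $o,q\in\Pi_i$. The three faces through $u_i$ cut out the region $\Pi_i\cap\cone(o,q,U')$. This region has a right angle at $q$, and $I_i$ lies on its side $\cone(q,U')$. The two conditions \eqref{Ei} take the form
$$
\cosh d(p,o)\geq\gamma\, ,\qquad s_U(p)\geq\gamma'\, ,
$$
with $\gamma,\gamma'>0$. In cases (a) and (b), $\gamma=T/\tanh a_1$. In case (c), $\gamma=T\coth(b/2)\leq1$.

Let $p\in I_i\setminus\{q\}$, and write $p=\xi U'+\xi'q$ with $\xi>0$ and $\xi'\geq0$. Let $X$ be the unit tangent vector at $p$ pointing to $o$. Then $\langle X,p\rangle=0$. Also $\langle X,q\rangle\geq0$, because the right triangle $oqp$ has an acute angle at $p$. Hence $\langle X,U\rangle\leq0$.

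So $s_U$ is positive at $p$ and has non-negative derivative in the direction $X$. Since $s_U''=s_U$ along geodesics, $s_U$ is non-decreasing on the whole segment from $p$ to $o$. It follows that $E_i$ contains all points of this segment that satisfy $\cosh d(\cdot,o)\geq\gamma$.

Now use polar coordinates $(\rho,\varphi)$ centred at $o$. We have $s_Q=|Q'|\cosh\rho$ and $\eta=|Q'|\sinh d(o,q)$. Along $I_i$ we have $\sinh^2\rho\,d\varphi=\sinh d(o,q)\,dp$. Integrating over the segments above gives
\begin{equation}\label{triangle}
\frac2\eta\int_{E_i}s_Q\geq\int_{I_i}\left(1-\frac{\max\{\gamma^2-1,0\}}{\sinh^2d(p,o)}\right)dp\, .
\end{equation}
In case (c) we have $\gamma\leq1$, and \eqref{triangle} shows that $D_0\geq0$.

\smallskip
\emph{Step 4: the term $D_1$ in cases {\rm(a)} and {\rm(b)}.} Set
$$
L(p)=s_{w_1}(p)/\eta_1^2=\tanh a_1\cosh d(p,o)\, .
$$
On $I_1$ we have $L\geq T$ and $L\geq L(q)$. Therefore
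$$
\frac{\max\{\gamma^2-1,0\}}{\sinh^2d(p,o)}\leq\frac{\gamma^2}{\cosh^2d(p,o)}=\frac{T^2}{L(p)^2}\leq\frac T{L(p)}\, .
$$
Write $P=\mu q-s_{u_1}(P)u_1$ with $\mu>0$. Since $P\in K$, we have $\langle P,e_1\rangle\geq0$, which reads $s_{u_1}(P)\leq\mu L(q)$. Moreover $s_P\geq\mu$ on $\Pi_1$. Hence $s_{u_1}(P)\leq L\,s_P$ on $I_1$, and \eqref{triangle} yields
$$
D_1\geq T\int_{I_1}\Big(s_P-\frac{s_{u_1}(P)}L\Big)\geq0\, .\qedhere
$$
\end{proof}

\begin{lemma}\label{beta}
If $O$ is proper and $b<2R$, then $\partial f/\partial\beta\geq0$.
\end{lemma}

\begin{proof}
If $a_0\leq R$, this is Lemma~\ref{variation}, and the case $a_1\leq R$ is symmetric. So assume that $a_0,a_1>R$.

The set $\{x\in K\cap\matH^3\,|\,0\leq s_{u_i}\leq\sigma\}$ is then the full prism of height $R$ over the $i$-th truncation triangle. We obtain the complement of $O^R$ in the truncated orthoscheme by deleting from each prism the part where $s_{u_{1-i}}<s_{u_i}$.

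These parts lie in the convex set $\{s_{u_0},s_{u_1}\leq\sigma\}$. This set contains the midpoint of the edge $u_0u_1$ and misses the planes of $F_0$ and $F_1$. So each deleted part is a sector of angle $\beta$ in the solid of revolution
$$
\{z\leq R,\ \tanh z>\tanh(b/2)\cosh\rho\}\, ,
$$
where $z$ is the height over $\Pi_i$ and $\rho$ is the distance in $\Pi_i$ from the foot of the edge. Therefore $f=\Phi+\beta J(b)$, where
$$
J(b)=2\int_{b/2}^R\Big(\frac{\tanh z}{\tanh(b/2)}-1\Big)\cosh^2z\,dz=\sigma^2\coth\frac b2+\frac{b-\ell}2\, .
$$

Put $x=\sinh^2(b/2)<\sigma^2$. By \eqref{dPhi},
$$
2x\,\frac{\partial f}{\partial\beta}=\sigma^2\sinh b-(\sigma^2-x)\,\beta\,\frac{\partial b}{\partial\beta}\, .
$$
Using \eqref{db} together with $\beta\cot\beta\leq1$ and $\tanh a_i\geq T$, we get
$$
\beta\,\frac{\partial b}{\partial\beta}\leq\sinh b\cdot\frac{1+4x(1+x)(1-T^4)}{1+2x}\, .
$$
Now $4(1+x)(\sigma^2-x)\leq(1+\sigma^2)^2=\kappa^4$ and $\kappa^4(1-T^4)=1+2\sigma^2$. Hence
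$$
(\sigma^2-x)\big(1+4x(1+x)(1-T^4)\big)\leq\sigma^2-x+x(1+2\sigma^2)=\sigma^2(1+2x)\, ,
$$
and the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{separate}}
Suppose first that $O$ is not proper. If $b<2R$, follow (b) until $b=2R$. Then follow (c) until $1<\eta_0<\kappa$. By Lemma~\ref{variation}, $f$ does not decrease. We reach a proper orthoscheme with $b\geq2R$ and $a_0<R$.

Now let $O$ be proper. If $b<2R$, increase $\beta$ until $b=2R$. This is possible because, by \eqref{cosh}, $b$ tends to infinity as $\beta$ approaches $\pi/2-\max\alpha_i$. By Lemma~\ref{beta}, $f$ does not decrease.

Next, as long as $\min a_i<R$, increase the smaller of the angles $\alpha_0,\alpha_1$, or both at the same rate once they are equal. The inequality $b\geq2R$ is preserved, and every angle being increased has an edge of length less than $R$. So Lemma~\ref{variation} and its symmetric version show that $f$ does not decrease. By \eqref{cosh}, both $a_i$ tend to infinity as $\alpha_0=\alpha_1$ approaches $\pi/2-\beta$. Hence the process stops, with $\min a_i=R$.

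The final orthoscheme is separated, and it has the three required properties. \qed

\section{Cores of truncated tetrahedra}\label{tetra}

\begin{prop}\label{core}
Let $R>0$ and $\ell=2R+\sinh2R$. Every truncated tetrahedron $\Delta$ satisfies
$$
\vol(\Delta^R)\leq m(\ell)\, .
$$
If the volumes of the $R$-cores of a sequence of truncated tetrahedra tend to $m(\ell)$, then all their internal edge lengths tend to $\ell$.
\end{prop}

\begin{proof}
We first record two consequences of the concavity of $\Phi$. Let $\theta=\theta(\ell)$.

The tetrahedron $\Delta_\ell$ splits into four copies of an orthoscheme $O_4$, with angles $(\alpha_0,\alpha_1,\beta)=(\theta/2,\theta/2,\theta)$ and lengths $(a_0,a_1,b)=(\ell/2,\ell/2,\ell)$. It also splits, around an altitude of length $h$, into six copies of an orthoscheme $O_6$, with angles $(\pi/3,\theta,\theta/2)$ and lengths $(h,\ell/2,\ell)$. Since $\pi/3>\theta$, we have $h>\ell/2$ by \eqref{tanh}. Put $\mu=\frac12(h-\ell/2)>0$.

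By \eqref{dPhi}, $O_4$ is a critical point of $\Phi$, and $O_6$ is a critical point of $\Phi+\mu\alpha_0$. So every proper orthoscheme satisfies
\begin{equation}\label{tangent}
\Phi\leq\frac{m(\ell)}4\, ,\qquad\Phi+\mu\Big(\alpha_0-\frac\pi3\Big)\leq\frac{m(\ell)}6\, .
\end{equation}
By strict concavity, a sequence along which one of these inequalities tends to an equality converges to $O_4$ or $O_6$, respectively. Proposition~\ref{separate} then gives
\begin{equation}\label{fbounds}
f(O)\leq\frac{m(\ell)}4\ \text{ for all }O\, ,\qquad f(O)+\mu\Big(\alpha_0-\frac\pi3\Big)\leq\frac{m(\ell)}6\ \text{ for proper }O\, .
\end{equation}
The convergence statement holds for \eqref{fbounds} too. Indeed, $O_4$ and $O_6$ satisfy $a_0,a_1>R$ and $b>2R$. So by Proposition~\ref{separate}(3), we have $\widehat O=O$ as soon as $\widehat O$ is close to one of them.

\smallskip
\emph{Covering by orthoschemes.} Let $\Delta$ have poles $u_0,\dots,u_3$. Let $e_0$ be the inward unit normal of the face $u_1u_2u_3$, and write
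$$
w=u_0-\langle u_0,e_0\rangle e_0=\xi_1u_1+\xi_2u_2+\xi_3u_3\, .
$$
Let $\{i,j,k\}=\{1,2,3\}$. Pairing $w$ with the normal of the face opposite to $u_k$ shows that $\xi_k$ has the sign of $\cos\theta_{ij}$. Two angles at a common vertex have sum less than $\pi$, so at most one $\xi_k$ is non-positive.

The orthogonal projection of $u_0$ on the span of $u_i$ and $u_j$ is
$$
w_{ij}=\frac{(\cosh\ell_{0i}+\cosh\ell_{ij}\cosh\ell_{0j})\,u_i+(\cosh\ell_{0j}+\cosh\ell_{ij}\cosh\ell_{0i})\,u_j}{\sinh^2\ell_{ij}}\, .
$$
Its coefficients are positive, and $s_{u_i},s_{u_j}$ are positive on it. So it is a multiple of an interior point of the edge $u_iu_j$.

Suppose that $\xi_k\neq0$. Then $\cone(u_0,w,w_{ij},u_i)$ is the cone of an orthoscheme $O_{ij}$ with poles $u_0$ and $u_i$. Its normals are $e_0$ and a unit vector orthogonal to $w_{ij}$ in the span of $u_i$ and $u_j$. The cones of $O_{ij}$ and $O_{ji}$ together form $\cone(u_0,w,u_i,u_j)$. Note that the intersection of $\Delta^R$ with the cone of $O_{ij}$ lies in $O_{ij}^R$.

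\smallskip
\emph{Case 1: all the $\xi_k$ are positive.} Then $-\langle w,w\rangle=\sum\xi_k\cosh\ell_{0k}>0$, so the six orthoschemes $O_{ij}$ are proper. Their cones cover $\Delta$, and their angles $\alpha_0$ add up to $2\pi$. Summing the second inequality in \eqref{fbounds}, we obtain $\vol(\Delta^R)\leq m(\ell)$.

If equality is approached along a sequence, all six orthoschemes converge to $O_6$. Then all edge lengths of $\Delta$ tend to $\ell$.

\smallskip
\emph{Case 2: one coefficient, say $\xi_1$, is non-positive.} Given $x=\sum t_iu_i$ in the cone of $\Delta$, subtract $\min\{t_2/\xi_2,t_3/\xi_3\}\,w$ from it. The result lies in $\cone(u_0,u_1,u_2)$ or in $\cone(u_0,u_1,u_3)$. Hence $\Delta^R$ is covered by the cores of $O_{12},O_{21},O_{13},O_{31}$. The first inequality in \eqref{fbounds} gives $\vol(\Delta^R)\leq m(\ell)$.

Suppose that equality were approached along a sequence in this case. Then the four orthoschemes converge to $O_4$, and after applying isometries the whole configuration converges. In the limit, $w$ is a multiple of a point $\bar w\in\matH^3$. The four angles $\alpha_0$ at $\bar w$ add up to $2\theta<\pi$, so $\bar w$ lies outside the limiting tetrahedron. On the other hand, $\bar w$ is a vertex of the limit of $O_{12}$, and it is at distance at least $\ell/2>R$ from both its truncation planes.

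Therefore a fixed small ball around $\bar w$ eventually misses $\Delta$, while it meets $O_{12}^R$ in a set of volume bounded away from zero. This contradicts $\vol(\Delta^R)\to m(\ell)$.
\end{proof}

\section{Hyperbolic $3$-manifolds with geodesic boundary}\label{three}

\subsection{Proof of Theorem~\ref{linear} and of the inequality in Theorem~\ref{main}}
Given $\ell>0$, choose $R$ with $2R+\sinh2R=\ell$. Propositions~\ref{collarprop} and~\ref{core} give
\begin{equation}\label{lin}
\vol(M)-\frac\ell4\area(\partial M)\leq m(\ell)\,\isv M\, .
\end{equation}
This is Theorem~\ref{linear}, since $\area(\partial M)=4\pi|\chi(M)|$.

If $\Delta_\ell=\Delta_M$, the left-hand side of \eqref{lin} equals $m(\ell)\vol(M)/\vol(\Delta_M)$. Dividing by $m(\ell)>0$ gives the inequality of Theorem~\ref{main}.

\subsection{The case of equality}
Assume condition (3) of Theorem~\ref{main}. Giving each tetrahedron the regular shape with angles $2\pi/k$ defines a hyperbolic structure with geodesic boundary. By Mostow rigidity it is the given one. The tetrahedra have the same ratio of boundary area to volume as $M$, so (2) holds.

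If (2) holds, then $\isv M$ is at most the number of tetrahedra, which is $\vol(M)/\vol(\Delta_M)$. This gives (1).

Now assume (1), so that \eqref{lin} is an equality for the value of $\ell$ with $\Delta_\ell=\Delta_M$. As in the study of efficient cycles in \cite{Thu,Jun}, we produce a family of regular simplices that is closed under reflections. Call a quadruple in $\calB$ \emph{regular} if it spans a copy of $\Delta_\ell$.

Since $\partial M$ is compact, only finitely many return paths have length below any given bound. So there are finitely many $\Gamma$-orbits of regular quadruples. For the same reason, Proposition~\ref{core} provides $\delta>0$ such that $|\omega_{\phi_R}|\leq m(\ell)-\delta$ on all other quadruples. Quadruples with a null vertex are included here, by the approximation in the proof of Proposition~\ref{collarprop}.

Take ideal fundamental cycles $z_j$ with $\|z_j\|_1\to\isv M$, and write each $\bar z_j$ as a combination of oriented simplices with positive coefficients. By Lemma~\ref{dictionary}, \eqref{collar} and the assumed equality,
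$$
m(\ell)\isv M\leq\omega_{\phi_R}(\bar z_j)\leq m(\ell)\|z_j\|_1\, .
$$
Hence the total coefficient of the simplices that are not regular and positively oriented tends to zero. A subsequence of the $\bar z_j$ therefore converges to a non-zero cycle which is a positive combination of positively oriented regular simplices.

The lifts of these simplices form a non-empty locally finite family $\mathcal S$ of copies of $\Delta_\ell$ in $\Mt$. Every hexagonal face must cancel against a face of a member of $\mathcal S$ on its other side. So $\mathcal S$ contains the mirror image of each of its members in each of its hexagonal faces.

Fix $\Delta\in\mathcal S$. Let $\Lambda$ be the group generated by the symmetries of $\Delta$ and the reflections in its hexagonal faces. Then $\Lambda\cdot\Delta\subseteq\mathcal S$, so $\Lambda$ is discrete.

We claim that $\theta=\theta(\ell)$ equals $2\pi/k$ for some integer $k$. This is a special case of Knapp's theorem \cite{Kna}, and we give a direct argument. On a truncation plane of $\Delta$, the group $\Lambda$ contains the reflections in the sides of a triangle with angles $\pi/2,\pi/3,\theta/2$. The mirrors of the group they generate cut this triangle into Coxeter polygons, and they cut the angle $\theta/2$ into $j$ angles equal to $\pi/k$, for some integers $j$ and $k$. Since $\theta<\pi/3$, we have $k>6j$.

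A compact Coxeter polygon with an angle $\pi/k$ has area at least $\pi(\frac16-\frac1k)$. If $j\geq2$, this exceeds $\pi/12$, so two such polygons cannot fit in our triangle, whose area is less than $\pi/6$. Thus $j=1$ and $k\geq7$, which proves the claim.

By Poincar\'e's polyhedron theorem, applied to a barycentric chamber of $\Delta$, the tetrahedra of $\Lambda\cdot\Delta$ tile a convex region bounded by their truncation planes. This region lies in $\Mt$ and its boundary lies in $\partial\Mt$, so it equals $\Mt$.

By reflection, the distance from a point of a tile to $\partial\Mt$ is its distance to the truncation planes of that tile. This distance is largest exactly at the centre of the tile. So the set of centres is $\Gamma$-invariant, and so are the tiles, which are its Voronoi cells. The tiling descends to an ideal triangulation of $M$ with all valences equal to $k$. This proves (3) and completes the proof of Theorem~\ref{main}. \qed

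\subsection{Proof of Corollaries~\ref{genus} and~\ref{triang}}
Let $t>0$ and $\ell>0$ satisfy $\area(\partial M)=tA(\ell)$. Then \eqref{lin} can be rewritten as
\begin{equation}\label{rewrite}
\vol(M)-t\vol(\Delta_\ell)\leq m(\ell)\,(\isv M-t)\, .
\end{equation}
If $\chi(M)=1-g$, we may take $t=g$ and $\ell=\ell_g$. This gives Corollary~\ref{genus}.

If $M$ has an ideal triangulation with $t$ tetrahedra and $e$ edges, then $\chi(M)=e-t$, and we may take $\theta(\ell)=\pi e/(3t)$. Since $\isv M\leq t$, the right-hand side of \eqref{rewrite} is non-positive. This gives Corollary~\ref{triang}. \qed

\section{Manifolds of arbitrary dimension}\label{higher}

In this section $M$ is a compact hyperbolic $n$-manifold with non-empty geodesic boundary, and $n\geq3$.

\subsection{The lower bound in Theorem~\ref{alldim}}

\begin{lemma}\label{corehigh}
There is $B>0$, depending only on $n$, such that if $\sigma=\sinh R>B$, then every truncated $n$-simplex satisfies
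$$
\vol(\Delta^R)\leq v_n\,(1-B^2\sigma^{-2})^{-1/2}\,(1+\sigma^{-2})^{(n+1)/2}\, .
$$
\end{lemma}

\begin{proof}
The polytope $\Delta$ has $n(n+1)$ vertices. So its orthogonal projection on any hyperplane is covered by at most $\binom{n(n+1)}n$ geodesic $(n-1)$-simplices, and has volume bounded in terms of $n$. Choose $B$ so large that, for every $\Delta$ and every pole $u$, the set $\Delta\cap\{0\leq s_u\leq1/B\}$ has volume at most $v_n$.

Let $y$ be the vector with $s_y(u_i)=1$ for all poles $u_i$ of $\Delta$. By \eqref{one}, we have $0<s_y\leq1/\sigma$ on $\Delta^R$. If $\langle y,y\rangle\geq B^2\sigma^{-2}$, then $\vol(\Delta^R)\leq v_n$ by the choice of $B$.

Otherwise, consider the quadratic forms $q(x)=-\langle x,x\rangle$ and $q'=q+s_y^2$. We have
$$
\det q'/\det q=1-\langle y,y\rangle>1-B^2\sigma^{-2}>0\, ,
$$
so $q'$ is Lorentzian. The $u_i$ are null for $q'$ and have positive mutual products, so they span an ideal simplex for $q'$.

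On the affine slice $\{s_y=1\}$, the hyperbolic volume defined by $q$ has density $|\det q|^{1/2}q^{-(n+1)/2}$, and likewise for $q'$. On the rays through $\Delta^R$ we have $q'\leq(1+\sigma^{-2})q$. The lemma follows by comparing the two densities.
\end{proof}

Put $x=\vol(\partial M)/\vol(M)$ and $\sigma=x^{-1/(n+1)}$. After enlarging $C_n$, we may assume that $\sigma\geq\max\{1,2B\}$, since otherwise the lower bound is trivial. Then $\int_0^R\cosh^{n-1}z\,dz\leq2^n\sigma^{n-1}$, and $\sigma^{n-1}x=\sigma^{-2}$. Proposition~\ref{collarprop} and Lemma~\ref{corehigh} give
$$
\vol(M)\,(1-2^n\sigma^{-2})\leq v_n\,(1+C\sigma^{-2})\,\isv M\, ,
$$
where $C$ depends only on $n$. As $\sigma^{-2}=x^{2/(n+1)}$, this is the required bound.

\subsection{The upper bound in Theorem~\ref{alldim}}
We use Thurston's smearing \cite{Thu} in a discrete form, as in \cite{LS,FPa}. The additional observation is that the contribution of the boundary cancels by a reflection.

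Let $G$ be the full isometry group of $\matH^n$, and let $\epsilon\colon G\to\{\pm1\}$ be the orientation character. Normalize the bi-invariant Haar measure so that the orbit maps $G\to\matH^n$ push it forward to the volume. Fix an ideal regular simplex with centre $o$ and vertices $\xi_0,\dots,\xi_n$. Let $\Sigma_L$ be the regular simplex of edge length $L$ whose vertices $x_i$ lie on the rays from $o$ to the $\xi_i$. We order the vertices positively, and we define
$$
\zeta_L=\int_{\Gamma\backslash G}\epsilon(g)\,[r(gx_0),\dots,r(gx_n)]\,dg\ \in\calC_n\, .
$$
The integrand vanishes when $go$ lies deep inside some $H_u$, so this is a finite chain. Right multiplication by the reflection in a facet of $\Sigma_L$ fixes that facet and changes the sign of $\epsilon$. Hence $\zeta_L$ is a cycle.

The cochain $\Theta_1$ of \eqref{prism} is bounded, and it vanishes when all its arguments lie in one $H_u$. So the same reflections show that $\epsilon(g)\,\delta\Theta_1(gx_0,\dots,gx_n)$ has integral zero. By Fubini's theorem,
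$$
\omega_1(\zeta_L)=\int_{\Gamma\backslash G}\vol(g\Sigma_L\cap\Mt)\,dg=\vol(\Sigma_L)\vol(M)\, .
$$
Lemma~\ref{dictionary}(2) now gives
\begin{equation}\label{smear}
\vol(\Sigma_L)\,\isv M\leq\|\zeta_L\|_1\, .
\end{equation}

For $u\in\calB$, let $N_u(g)$ be the number of vertices $gx_i$ in $H_u$. Let $\psi_u(g)$ be $0$, $\frac12$ or $1$ according as $N_u(g)$ is smaller than, equal to or larger than $(n+1)/2$. The half-spaces $H_u$ are disjoint, so the function $\Psi=1-\sum_u\psi_u$ is non-negative. We claim that
\begin{equation}\label{cancel}
\int_{\Gamma\backslash G}\Psi=\vol(M)\, .
\end{equation}

Indeed, almost everywhere we have
$$
\Psi(g)=\mathbf 1_{\Mt}(go)+\sum_u\big(\mathbf 1_{H_u}(go)-\psi_u(g)\big)\, .
$$
The first term has integral $\vol(M)$. The sum over one $\Gamma$-orbit of poles unfolds to the integral of the compactly supported function $\mathbf 1_{H_u}(go)-\psi_u(g)$ over $\Gamma_u\backslash G$, where $\Gamma_u$ is the stabilizer of $u$. Left multiplication by the reflection in $\Pi_u$ commutes with $\Gamma_u$ and changes the sign of this function almost everywhere. So this integral vanishes, and \eqref{cancel} follows.

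The integrand defining $\zeta_L$ vanishes unless $N_u(g)\leq1$ for all $u$, and in that case $\Psi(g)=1$. Let $Z_L\subset\Gamma\backslash G$ be the set where one $N_u$ equals $2$ and all the others are at most $1$. Since $n\geq3$, we have $\Psi\geq\frac12$ on $Z_L$. Hence, with $|Z_L|$ denoting the measure of $Z_L$,
\begin{equation}\label{normz}
\|\zeta_L\|_1\leq\vol(M)-\tfrac12|Z_L|\, .
\end{equation}

It remains to bound $|Z_L|$ from below. Fix $u\in\calB$. Since $\ell(M)>0$, the other half-spaces $H_{u'}$ project orthogonally onto balls in $\Pi_u$ of diameter less than some constant $D$. Choose $g$ such that $g\xi_2,\dots,g\xi_n$ lie on the sphere at infinity of $\Pi_u$, while $g\xi_0$ and $g\xi_1$ lie in the open disc at infinity of $H_u$.

Compose $g$ with a small translation perpendicular to $\Pi_u$ and directed away from $H_u$. Then $g\xi_0$ and $g\xi_1$ stay in the open disc. The other vertices leave the closed disc, and their projections on $\Pi_u$ are pairwise more than $D$ apart. These conditions are open, and for large $L$ they also hold for the points $gx_i$. So $Z_L$ contains a fixed non-empty open set for all large $L$.

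Letting $L\to\infty$ in \eqref{smear} and \eqref{normz}, we obtain $v_n\isv M<\vol(M)$. Since $\vol(M)<v_n\|M\|$ by \cite{Jun,Kue}, this completes the proof of Theorem~\ref{alldim}. \qed

\subsection{Proof of Corollary~\ref{log}}
The first inequality is contained in Theorem~\ref{alldim}. For the second, the concavity of the cosine on $[0,\pi/3]$ and \eqref{regular} give
$$
\pi-3\theta(\ell)\leq2\pi\Big(\cos\theta(\ell)-\frac12\Big)=\frac\pi{2\cosh\ell-1}\leq\frac{4\pi}3e^{-\ell}\, .
$$
Integrating, we get $m(\ell)\leq v_3+\frac{4\pi}3e^{-\ell}$. Moreover, $\isv M<\vol(M)/v_3<\vol(M)$. So Theorem~\ref{linear} yields
$$
\vol(M)-v_3\isv M\leq\frac{4\pi}3e^{-\ell}\vol(M)+\pi\ell\,|\chi(M)|\, .
$$
By \eqref{miyamoto}, we have $\vol(M)\geq v_8|\chi(M)|$. Thus $\ell=\log(\vol(M)/|\chi(M)|)$ is positive, and this choice of $\ell$ gives the statement. \qed

\begin{thebibliography}{FMP03}

\bibitem[BB02]{BB}
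X.~Bao and F.~Bonahon, \emph{Hyperideal polyhedra in hyperbolic 3-space}, Bull. Soc. Math. France \textbf{130} (2002), 457--491.

\bibitem[FLW26]{FLW}
K.~Feng, A.~Lin, and L.~Wu, \emph{The sharp valence bound for geometric ideal triangulations}, arXiv:2612.24869 (2026).

\bibitem[FM19]{FM2}
R.~Frigerio and M.~Moraschini, \emph{On volumes of truncated tetrahedra with constrained edge lengths}, Period. Math. Hungar. \textbf{79} (2019); arXiv:1801.05326.

\bibitem[FM21]{FM}
R.~Frigerio and M.~Moraschini, \emph{Ideal simplicial volume of manifolds with boundary}, Int. Math. Res. Not. IMRN (2021); arXiv:1802.05223.

\bibitem[FMP03]{FMP}
R.~Frigerio, B.~Martelli, and C.~Petronio, \emph{Complexity and Heegaard genus of an infinite class of compact 3-manifolds}, Pacific J. Math. \textbf{210} (2003), 283--297.

\bibitem[FP04]{FPe}
R.~Frigerio and C.~Petronio, \emph{Construction and recognition of hyperbolic 3-manifolds with geodesic boundary}, Trans. Amer. Math. Soc. \textbf{356} (2004), 3243--3282.

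\bibitem[FP10]{FPa}
R.~Frigerio and C.~Pagliantini, \emph{The simplicial volume of hyperbolic manifolds with geodesic boundary}, Algebr. Geom. Topol. \textbf{10} (2010), 979--1001.

\bibitem[Gro82]{Gro}
M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{56} (1982), 5--99.

\bibitem[HM81]{HM}
U.~Haagerup and H.~J. Munkholm, \emph{Simplices of maximal volume in hyperbolic $n$-space}, Acta Math. \textbf{147} (1981), 1--11.

\bibitem[Jun97]{Jun}
D.~Jungreis, \emph{Chains that realize the Gromov invariant of hyperbolic manifolds}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 643--648.

\bibitem[Kna68]{Kna}
A.~W. Knapp, \emph{Doubly generated Fuchsian groups}, Michigan Math. J. \textbf{15} (1968), 289--304.

\bibitem[Koj90]{Koj}
S.~Kojima, \emph{Polyhedral decomposition of hyperbolic manifolds with boundary}, Proc. Work. Pure Math. \textbf{10} (1990), 37--57.

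\bibitem[Kue03]{Kue}
T.~Kuessner, \emph{Efficient fundamental cycles of cusped hyperbolic manifolds}, Pacific J. Math. \textbf{211} (2003), 283--313.

\bibitem[LS09]{LS}
C.~L\"oh and R.~Sauer, \emph{Degree theorems and Lipschitz simplicial volume for non-positively curved manifolds of finite volume}, J. Topol. \textbf{2} (2009), 193--225.

\bibitem[Mil82]{Mil}
J.~Milnor, \emph{Hyperbolic geometry: the first 150 years}, Bull. Amer. Math. Soc. \textbf{6} (1982), 9--24.

\bibitem[Miy94]{Miy}
Y.~Miyamoto, \emph{Volumes of hyperbolic manifolds with geodesic boundary}, Topology \textbf{33} (1994), 613--629.

\bibitem[Sch02]{Sch}
J.-M. Schlenker, \emph{Hyperideal polyhedra in hyperbolic manifolds}, arXiv:math/0212355.

\bibitem[Thu79]{Thu}
W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\end{thebibliography}

\end{document}
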